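# The measures with the strong (B) property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordero-Erausquin and Rotem proved the strong (B) property for radial densities ρ(|x|) with ρ nonincreasing and ρ(eˢ) log-concave. We replace their hypothesis by a necessary and sufficient one: a rotationally invariant measure has the strong (B) property if and only if it has it for Euclidean balls. We also show that every finite even measure with the property is rotationally invariant. Combined with the recent logarithmic Brunn–Minkowski inequality for volume, the method extends the logarithmic and dimensional Brunn–Minkowski inequalities to many measures that are not log-concave, including all symmetric stable laws.

## 1. Introduction

Measures are Borel, nonzero and finite on compact sets. A *body* is an origin-symmetric compact convex set with nonempty interior. We write B for the Euclidean unit ball, |K| for volume and h_K for the support function. For bodies K, L and t ∈ ℝ put
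$$[K,L]_t=\{x:\langle x,\theta\rangle\le h_K(\theta)^{1-t}h_L(\theta)^t\ \text{ for all }\theta\in S^{n-1}\}.$$
We consider four properties of a measure μ on ℝⁿ. Each is required for all bodies K, L and all λ ∈ (0,1).

- **(sB)** t ↦ μ(e^{tA}K) is log-concave on ℝ for every symmetric matrix A.
- **(B)** t ↦ μ(eᵗK) is log-concave on ℝ.
- **(LBM)** μ([K,L]_λ) ≥ μ(K)^{1−λ} μ(L)^λ.
- **(GZ)** μ((1−λ)K+λL)^{1/n} ≥ (1−λ)μ(K)^{1/n} + λμ(L)^{1/n}.

Both (sB) and (LBM) imply (B).

### Previously known results

For the standard Gaussian measure, (sB) is due to Cordero-Erausquin, Fradelizi and Maurey [4], and (GZ) to Eskenazis and Moschidis [7]. Eskenazis, Nayar and Tkocz [8] proved (B) for certain Gaussian mixtures, including products of symmetric α-stable laws with α ≤ 1.

Cordero-Erausquin and Rotem [5] proved (sB) and (GZ) for ρ(|x|)dx under the condition
$$\rho\text{ is nonincreasing and }s\mapsto\rho(e^s)\text{ is log-concave.}\tag{CR}$$
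To my knowledge this is the best result on (sB) so far. The property fails for some even log-concave measures [11], including some non-isotropic Gaussians [6].

A recent OpenAI preprint [12] proves (LBM) for Lebesgue measure in every dimension, as conjectured by Böröczky, Lutwak, Yang and Zhang. By [15] and [10], this gives (LBM), (B) and (GZ) for all even log-concave measures. It does not give (sB).

Beyond log-concavity, Armeniakos, Kolesnikov and Ulivelli [1] treat densities ρ(‖x‖) for smooth norms. Under a hypothesis that implies (CR), they prove (GZ) with exponent γ/n, where γ ≤ 1 is the pinching ratio of the Hessian of ‖x‖².

### New results

**Definition.** A nonzero, nonincreasing function ρ: (0,∞) → [0,∞) is *k-admissible* if
$$M_\rho(s)=k\int_0^{e^s}\rho(r)\,r^{k-1}\,dr$$
is finite and log-concave on ℝ.

Condition (CR) says that the derivative of M_ρ is log-concave, which implies that M_ρ is log-concave. Admissibility is much weaker. For example, let ρ = 1 on (0,1] and ρ(r) = r⁻ⁿg(r) for r > 1, where g is an *arbitrary* nonincreasing function with values in [0,1]. Then ρ is n-admissible (Lemma 7).

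**Theorem 1.** *Let n ≥ 2.*

*(a) Let μ be rotationally invariant and not a multiple of δ₀. The following are equivalent:*

1. *μ satisfies (sB);*
2. *t ↦ μ(e^{tA}rB) is log-concave for all r > 0 and all symmetric A;*
3. *dμ = ρ(|x|)dx with ρ n-admissible.*

*(b) Every finite even measure satisfying (sB) is rotationally invariant.*

This determines all even probability measures with the strong (B) property, with no regularity assumption.

The *rank* of a seminorm is the codimension of its kernel.

**Theorem 2.** *Suppose that the density of the measure μ on ℝⁿ is a finite product*
$$\prod_i f_i(x)^{-(n+1)}\prod_j\rho_j(\|x\|_j).$$
*Here each f_i: ℝⁿ → (0,∞] is even, convex, lower semicontinuous and finite near 0. Each ‖·‖_j is a seminorm of rank k_j ≥ 1, and ρ_j is k_j-admissible. Then μ satisfies (LBM), (B) and (GZ).*

*In particular, for any norm and any nonincreasing ρ, a measure ρ(‖x‖)dx satisfies*
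$$\text{(LBM)}\iff\text{(B)}\iff\rho\text{ is }n\text{-admissible}.$$

Theorem 2 contains the (GZ) theorem of [5]. It improves the exponent γ/n of [1] to 1/n, for every norm and a larger class of profiles. Even log-concave densities e^{−V} are the case f = e^{V/(n+1)}.

**Corollary 3.** *(a) Every measure f(|x|)⁻ⁿdx with f convex and nondecreasing satisfies (sB), (LBM) and (GZ). For (sB) and (LBM), the exponent n cannot be replaced by any β ∈ (0,n).*

*(b) Every symmetric α-stable law on ℝⁿ, 0 < α ≤ 2, satisfies (LBM), (B) and (GZ). The rotationally invariant ones also satisfy (sB).*

The measures in (a) are the absolutely continuous, rotationally invariant convex measures in the sense of Borell [2]. They need not satisfy (CR): take f(r) = max(1, 2r−1).

Section 6 shows that (sB) can fail for an unconditional log-concave measure even when A is diagonal.

### Results used

Apart from classical facts, such as the Prékopa–Leindler inequality and Prékopa's theorem that marginals of log-concave functions are log-concave [13], we use two inputs.

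- **(I)** [5, Theorem 1] Lebesgue measure restricted to B satisfies (sB).
- **(II)** [12, main theorem] Lebesgue measure on ℝⁿ satisfies (LBM) for every n.

Input (II) is from a preprint, for which a Lean formalization is reported. Theorem 1 and all other assertions about (sB) are independent of it.

## 2. A Prékopa theorem for functions with bounded slope

Prékopa's theorem integrates a log-concave function against a log-concave measure. The following theorem allows a much larger class of measures, with many atoms for instance, provided the slope of the function is restricted.

**Theorem 4.** *Let k > 0, and let τ be a measure on ℝ such that*
$$M(s)=\int e^{k\min(s,u)}\,d\tau(u)$$
*is finite and log-concave. Let ψ: ℝ² → ℝ be concave, with*
$$0\le\psi(t,v)-\psi(t,u)\le k(v-u)\qquad(u\le v).\tag{1}$$
*If Z(t) = ∫e^{ψ(t,u)}dτ(u) is finite for all t, then Z is log-concave.*

The hypothesis on M is necessary, because ψ(t,u) = k min(t,u) is allowed. So this single function tests all the others.

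*Proof.* Rescaling u, we may assume k = 1.

**Step 1: regularization.** Log-concavity is preserved under pointwise limits. The functions min(ψ, j + min(u,0)) are concave, satisfy (1), and increase to ψ as j → ∞. We may therefore assume that ψ − min(u,0) is bounded above.

By (1), ψ(t,u) ≥ ψ(t,0) + min(u,0). Hence ψ − min(u,0) is bounded on every strip {|t| ≤ T}. Concavity in t and (1) then show that ψ is Lipschitz on every strip.

Mollification preserves these properties and approximates ψ uniformly on strips. So we may also assume that ψ is smooth, with first and second derivatives bounded on strips.

Next let η be a smooth log-concave probability density supported in [−ε,ε]. Replace the measure eᵘdτ(u) by its convolution with η. Since M is the convolution of eᵘdτ with e^{min(·,0)}, the new M is M∗η, which is log-concave. Since ψ − u is 1-Lipschitz in u, Z changes by a factor in [e^{−ε}, e^ε].

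Thus we may assume that τ has a smooth density τ(u). Then M′ − M″ = eᵘτ. Put b = M′/M. This function is nonincreasing, and
$$\tau=e^{-u}M\,\big(b(1-b)-b'\big).\tag{2}$$
By dominated convergence, M(u) → 0 as u → −∞, and e⁻ᵘM(u) → 0 as u → +∞.

**Step 2: the key estimate.** Fix t, and add a constant to ψ so that Z(t) = 1. Primes denote derivatives in u. Set
$$a=\partial_u\psi,\qquad W=e^{\psi-u}M,\qquad p=e^\psi\tau=W\big(b(1-b)-b'\big).$$
Then p is a probability density, 0 ≤ a ≤ 1 and a′ ≤ 0. Also W ≤ C min(1,e⁻ᵘ)M, so W tends to 0 at ±∞. We claim that for every z ∈ ℝ,
$$\iint_{x<z<y}\big(a(x)-a(y)\big)\,p(x)p(y)\,dx\,dy\le p(z).\tag{3}$$

Put b₀ = b(z) and κ = b₀(1−b₀). Define functions of u by
$$c=a+b_0-1,\qquad d=b-b_0,\qquad\Theta=W(\kappa-cd).$$
We have
$$a(1-a)=\kappa+(2b_0-1)c-c^2,\qquad b(1-b)=\kappa-(2b_0-1)d-d^2.$$
Consequently c·b(1−b) + d·a(1−a) = (c+d)(κ−cd). Since W′/W = a+b−1 = c+d, it follows that
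$$\Theta'=W\big[(c+d)(\kappa-cd)-a'd-cb'\big]=cp+Wd\,\big(a(1-a)-a'\big).$$

The factor a(1−a) − a′ is nonnegative. Moreover d ≥ 0 to the left of z and d ≤ 0 to the right of z. Because 0 ≤ b ≤ 1, the functions c and d are bounded, so Θ vanishes at ±∞. Therefore
$$\int_{-\infty}^z cp\le\Theta(z),\qquad-\int_z^\infty cp\le\Theta(z).$$
Let P₋ and P₊ be the integrals of p over (−∞,z) and (z,∞). The left side of (3) equals
$$P_+\int_{-\infty}^z cp-P_-\int_z^\infty cp,$$
so it is at most Θ(z) = W(z)κ. Finally, W(z)κ ≤ p(z) because b′(z) ≤ 0. This proves (3).

**Step 3: conclusion.** As in Brascamp and Lieb's proof of Prékopa's theorem [3], differentiate twice. With g = ∂_tψ and q = −∂²_tψ ≥ 0,
$$(\log Z)''(t)=\operatorname{Var}_p(g)-\int qp.$$
Step 1 justifies differentiation under the integral sign.

Concavity of ψ gives (g′)² ≤ q·(−a′). By Cauchy–Schwarz, for x < y,
$$\big(g(y)-g(x)\big)^2\le\big(a(x)-a(y)\big)\int_x^y q(z)\,dz.$$
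Tonelli's theorem and (3) now yield
$$\operatorname{Var}_p(g)=\iint_{x<y}\big(g(y)-g(x)\big)^2p(x)p(y)\,dx\,dy\le\int q(z)p(z)\,dz.$$
Hence (log Z)″ ≤ 0. ∎

We use Theorem 4 in the following form.

**Lemma 5.** *Let ν be an absolutely continuous measure on ℝⁿ. Let ‖·‖ be a nonzero seminorm with unit ball C, and let (K_t), t ∈ ℝ, be bodies. Suppose that*
$$\psi(t,u)=\log\nu(K_t\cap e^uC)$$
*is finite, concave and satisfies (1). If ρ is k-admissible, then t ↦ ∫_{K_t} ρ(‖x‖)dν is log-concave, provided it is finite.*

*Proof.* Replacing ρ by ρ·1_{(0,R]} replaces M_ρ by min(M_ρ, M_ρ(log R)), which is log-concave. By monotone convergence we may thus assume that ρ vanishes for large r. Changing ρ at countably many points, we may take it to be left-continuous.

Then ρ(eˢ) = τ([s,∞)) for a measure τ on ℝ. By Tonelli's theorem,
$$M_\rho(s)=\int e^{k\min(s,u)}d\tau(u),\qquad\int_{K_t}\rho(\|x\|)\,d\nu=\int e^{\psi(t,u)}d\tau(u).$$
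Apply Theorem 4. ∎

## 3. Proof of Theorem 1

The implication 1 ⇒ 2 is trivial.

**3 ⇒ 1.** Fix a body K and a symmetric matrix A, and put
$$\psi(t,u)=\log|e^{tA}K\cap e^uB|=nu+\log|e^{tA-uI}K\cap B|.$$
The first expression is nondecreasing in u. The second shows that ψ − nu is nonincreasing in u. So (1) holds with k = n.

Along a line (t,u) = (t₀+st₁, u₀+su₁), the body e^{tA−uI}K equals e^{s(t₁A−u₁I)}K′ for a fixed body K′. By (I), ψ is concave along every line. Lemma 5, with ν equal to Lebesgue measure, gives (sB).

**2 ⇒ 3.** Let m(r) = μ(rB) and A = diag(1,−1,0,…,0). Let R(θ) be the radial function of the ellipsoid e^A B, and let σ be the uniform probability measure on the sphere.

The ellipsoids e^A B and e^{−A}B are congruent. Hence condition 2 and rotational invariance give
$$\int m\big(rR(\theta)\big)\,d\sigma(\theta)=\mu(re^AB)\le m(r).\tag{4}$$
Since σ(R > 2) > 0, the equality m(r) = 0 would imply m(2r) = 0. By iteration it would imply μ = 0. So m > 0 on (0,∞).

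By condition 2 for the identity matrix, χ(s) = log m(eˢ) is concave. It is also nondecreasing. Let χ′ be its right derivative, and let q ∈ [0,∞] be the limit of χ′ at −∞.

As r → 0 we have m(rℓ)/m(r) → ℓ^q for every ℓ > 0, with the usual interpretation if q = ∞. Dividing (4) by m(r) and using Fatou's lemma, we get q < ∞ and ∫R^q dσ ≤ 1. On the other hand, ∫Rⁿdσ = det e^A = 1, and R is not constant. The strict form of Jensen's inequality forces q ≤ n. Thus 0 ≤ χ′ ≤ n.

If μ({0}) > 0, then the concave function χ is bounded below on ℝ, hence constant. This makes μ a multiple of δ₀, which was excluded. So m(0+) = 0. Since m is locally Lipschitz on (0,∞), μ has a density ρ(|x|), given by
$$\rho(e^s)=\frac{\chi'(s)\,e^{\chi(s)-ns}}{n|B|}.$$
This is a product of nonnegative nonincreasing functions. Also M_ρ = e^χ/|B| is log-concave. So ρ is n-admissible.

**(b).** Let μ be finite and even and satisfy (sB). Put
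$$G(y)=\mu\{x:|\langle x,y\rangle|\le1\}.$$
A symmetric slab is an increasing union of bodies. Hence t ↦ G(e^{tA}y) is log-concave for every y and every symmetric A.

Let T be symmetric with eigenvalues in (0,1). Then G(Tᵗy) → μ(ℝⁿ) > 0 as t → ∞. For t > 1, log-concavity gives G(Ty) ≥ G(y)^{1−1/t}G(Tᵗy)^{1/t}. Letting t → ∞, we obtain G(Ty) ≥ G(y).

Suppose that |z|² < ⟨z,y⟩, and let P be the orthogonal projection onto y^⊥. For small δ > 0, the matrix
$$T=\frac{z\otimes z}{\langle z,y\rangle}+\delta P$$
has eigenvalues in (0,1) and maps y to z. Therefore
$$|z|^2<\langle z,y\rangle\ \Longrightarrow\ G(z)\ge G(y).\tag{5}$$

Now let 0 < |y′| < |y|. Put ℓ = |y′|/|y|, and let φ be the angle between y and y′. Join y to y′ in N steps inside a plane, each step rotating by φ/N and scaling by ℓ^{1/N}. For large N we have ℓ^{1/N} < cos(φ/N), so (5) applies at each step. Hence G(y′) ≥ G(y).

For unit vectors θ, θ′ and r′ > r > 0, this says that
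$$\mu\{|\langle x,\theta'\rangle|\le r'\}\ge\mu\{|\langle x,\theta\rangle|\le r\}.$$
Let r′ ↓ r, and then exchange θ and θ′. Since μ is even, all its one-dimensional marginals coincide. Its Fourier transform is therefore radial, and μ is rotationally invariant. ∎

## 4. Proof of Theorem 2

The operation [·,·]_λ is monotone in both arguments, and
$$[aK,bL]_\lambda=a^{1-\lambda}b^\lambda[K,L]_\lambda,\qquad[K,L]_\lambda\subset(1-\lambda)K+\lambda L.\tag{6}$$
We will use the scaling condition
$$\mu(cK)\ge c^n\mu(K)\qquad(0<c\le1,\ K\text{ a body}).\tag{7}$$
The next lemma is the argument of [10].

**Lemma 6.** *(LBM) and (7) imply (GZ).*

*Proof.* By (7), every body has positive measure. Put
$$a=\mu(K)^{1/n},\quad b=\mu(L)^{1/n},\quad m=(1-\lambda)a+\lambda b,\quad\theta=\lambda b/m.$$
Then (1−θ)m/a = 1−λ and θm/b = λ. By the arithmetic-geometric mean inequality, c = m/(a^{1−θ}b^θ) ≤ 1.

By (6), (1−λ)K + λL contains c[K,L]_θ. The measure of this set is at least cⁿ(a^{1−θ}b^θ)ⁿ = mⁿ. ∎

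We start from Lebesgue measure, which satisfies (LBM) by (II), and insert the factors one at a time. Let ν be a measure given by a partial product.

**Preliminaries.** Each factor has symmetric convex superlevel sets. By the layer-cake formula, ν is a mixture of restrictions of Lebesgue measure to symmetric convex sets Q. In particular ν satisfies (7).

Every factor is bounded below by a positive constant near 0. So ν is finite near 0, and by (7) it is finite and positive on every body.

Let C be the unit ball of a seminorm with kernel N and rank k. For every body K,
$$r\mapsto r^{-k}\nu(K\cap rC)\quad\text{is nonincreasing.}\tag{8}$$
Indeed, the function g(y) = vol_{n−k}(K∩Q∩(y+N)) is even and log-concave on N^⊥, so it is nonincreasing along rays from 0. Also
$$r^{-k}|K\cap Q\cap rC|=\int_{C\cap N^\perp}g(ry)\,dy.$$
Averaging over Q gives (8).

Assume now that ν satisfies (LBM). Fix bodies K, L and write K_t = [K,L]_t for t ∈ ℝ. These are bodies, with K₀ = K and K₁ = L. The idea of intersecting with level sets of the density is Saroglou's [15].

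**Inserting a factor ρ(‖x‖).** Let t = (1−λ)t₀+λt₁ and u = (1−λ)u₀+λu₁. From h_{K_s} ≤ h_K^{1−s}h_L^s and (6),
$$[K_{t_0}\cap e^{u_0}C,\ K_{t_1}\cap e^{u_1}C]_\lambda\subset K_t\cap e^uC.$$
Hence ψ(t,u) = log ν(K_t∩eᵘC) is concave. It satisfies (1) by (8). By Lemma 5, t ↦ ∫_{K_t}ρ(‖x‖)dν is log-concave. Comparing t = 0, λ, 1 gives (LBM) for the new measure.

**Inserting a factor f^{−(n+1)}.** For s > 0 put g_K(s) = sⁿν(K∩{f ≤ 1/s}). Then
$$\int_Kf^{-(n+1)}d\nu=(n+1)\int_0^\infty g_K(s)\,ds.$$
Suppose that g_K(s₀)g_L(s₁) > 0. Then P₀ = K∩{f ≤ 1/s₀} and P₁ = L∩{f ≤ 1/s₁} are bodies. Put s = (1−λ)s₀+λs₁ and c = s₀^{1−λ}s₁^λ/s ≤ 1. By (6) and the convexity of f,
$$c[P_0,P_1]_\lambda\subset\frac{(1-\lambda)s_0}{s}P_0+\frac{\lambda s_1}{s}P_1\subset\{f\le1/s\}.$$
Also c[P₀,P₁]_λ ⊂ K_λ. So (7) and (LBM) for ν give
$$g_{K_\lambda}(s)\ge(sc)^n\nu(P_0)^{1-\lambda}\nu(P_1)^\lambda=g_K(s_0)^{1-\lambda}g_L(s_1)^\lambda.$$
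The one-dimensional Prékopa–Leindler inequality gives (LBM) for the new measure.

**Conclusion.** By induction μ satisfies (LBM), hence (B). It satisfies (GZ) by Lemma 6.

For the last assertion, let D be the unit ball of the norm. Then μ(eˢD) = |D|M_ρ(s), so (B) implies that ρ is n-admissible. ∎

## 5. Proof of Corollary 3

**Lemma 7.** *Let ρ be nonzero and nonincreasing, with M_ρ finite for k = n, and let R ∈ (0,∞]. Suppose that ρ(eˢ) is log-concave for eˢ < R, and that rⁿρ(r) is nonincreasing for r > R. Then ρ is n-admissible.*

*Proof.* Write M = M_ρ, so that M′(s) = ne^{ns}ρ(eˢ) almost everywhere. On (−∞, log R), M is log-concave by Prékopa's theorem, so M′/M is nonincreasing there. On (log R, ∞), M′ is nonincreasing and M is nondecreasing. At log R, M′ can only jump downwards. Hence M′/M is nonincreasing on ℝ. ∎

For n = 1, (sB) is the same as (B), so Theorem 2 replaces Theorem 1 below. Input (II) is trivial in that dimension.

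**Proof of (a).** The sets {r : f(r) ≤ cr} are intervals. So for some R ∈ [0,∞], the function f(r)/r is nonincreasing on (0,R) and nondecreasing on (R,∞). Local integrability of the density forces R > 0.

On (0,R), f is a supremum of tangent lines a + br with a, b ≥ 0. Each function log(a+beˢ) is convex, so log f(eˢ) is convex for eˢ < R. By Lemma 7, f⁻ⁿ is n-admissible, and Theorems 1 and 2 apply.

For sharpness, let 0 < β < n and ρ(r) = max(1, c(r−1))^{−β} with c ≥ 1. Fix r = eˢ > max(2, n/(n−β)). At this point M ≥ 1, while M′ and M″ are positive constants times c^{−β}. Thus MM″ > (M′)² for large c, and (B) fails for balls.

**Proof of (b).** The standard facts on stable laws used here are in [14].

*The rotationally invariant case.* We show that the profile of a nondegenerate rotationally invariant α-stable law on ℝⁿ is n-admissible, for every n ≥ 1. This is clear for α = 2.

For α < 2 put γ = α/2. Up to scaling, the law is that of X = √S·G, where G is standard Gaussian and S is an independent positive γ-stable variable. In particular its profile is nonincreasing. Kanter's representation [9] states that
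$$\mathbb P(S\le e^s)=\frac1\pi\int_0^\pi\exp\Big(-e^{(J(v)-\gamma s)/(1-\gamma)}\Big)\,dv,$$
where
$$J(v)=\gamma\log\sin(\gamma v)+(1-\gamma)\log\sin((1-\gamma)v)-\log\sin v.$$
For 0 < c < 1 and 0 < v < π we have sin(cv) ≥ c sin v. Hence
$$J''(v)=\frac1{\sin^2v}-\frac{\gamma^3}{\sin^2(\gamma v)}-\frac{(1-\gamma)^3}{\sin^2((1-\gamma)v)}\ge0.$$
The integrand is therefore log-concave in (s,v). By Prékopa's theorem, ℙ(S ≤ eˢ) is log-concave in s.

The density of log|G| is proportional to exp(nv − e^{2v}/2), which is log-concave. Thus ℙ(|X| ≤ eˢ) is a convolution of two log-concave functions, and is log-concave. This is admissibility, and Theorem 1 gives (sB).

*The general case.* By the case n = 1 and Theorem 2 with ‖x‖_j = |x_j|, the law ν_N of N independent standard symmetric α-stable variables satisfies (LBM).

Let T: ℝᴺ → ℝⁿ be linear. Given bodies K, L in ℝⁿ, let P and Q be the intersections of T⁻¹K and T⁻¹L with the ball of radius R in ℝᴺ. Then h_P(T\*θ) ≤ h_K(θ) and h_Q(T\*θ) ≤ h_L(θ), so
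$$T[P,Q]_\lambda\subset[K,L]_\lambda.$$
Letting R → ∞ shows that the image of ν_N under T satisfies (LBM). It also satisfies (7), because it is a mixture of centered, possibly degenerate, Gaussian measures on ℝⁿ.

Every symmetric α-stable law μ is a weak limit of such images, as one sees by discretizing its spectral measure. For a > 1 we have K ⊂ int(aK). The portmanteau theorem therefore gives
$$\mu(a[K,L]_\lambda)\ge\mu(K)^{1-\lambda}\mu(L)^\lambda,\qquad\mu(acK)\ge c^n\mu(K)\quad(0<c\le1).$$
Letting a ↓ 1 gives (LBM) and (7). Lemma 6 gives (GZ). ∎

## 6. Unconditional symmetry is not enough

One might hope that for diagonal A, rotational invariance can be weakened to invariance under sign changes of the coordinates. This is false even for log-concave measures.

**Proposition 8.** *Let Ω = [−1,1]³ × B ⊂ ℝ³ × ℝ³. There are a body K and a diagonal matrix A such that t ↦ |Ω ∩ e^{tA}K| is not log-concave.*

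*Proof.* Let C = [−1,1]³, v = (1,1,1), D = diag(0,1,−1), and
$$Q=\begin{pmatrix}3&1&1\\1&3&-3/4\\1&-3/4&3\end{pmatrix}.$$
Since Q is positive definite, we can write Q = T\*T. Choose a symmetric matrix H with HTv = −TDv. Replacing (T,H) by (UT, UHU\*) for a suitable orthogonal U, we may assume that H is diagonal.

On the vertices of C, ⟨Qx,x⟩ equals 23/2 at ±v and is at most 21/2 elsewhere. Hence, for small t,
$$N(t):=\max_{x\in C}|e^{tH}Te^{tD}x|=|y(t)|,\qquad y(t)=e^{tH}Te^{tD}v.$$
We have y′(0) = 0 and
$$\langle y(0),y''(0)\rangle=\langle Qv,D^2v\rangle-\langle QDv,Dv\rangle=\tfrac{13}2-\tfrac{15}2<0.$$
So there are δ ∈ (0,1) and R > 0 with N(±δ) < R < N(0). The function
$$V(t)=|\{x\in e^{tD}C:|e^{tH}Tx|\le R\}|$$
then satisfies V(±δ) = 8 > V(0).

Take A = (−D)⊕H and K_ε = {(x,y) : |x| ≤ 10, |y − Tx/R| ≤ ε}. For |t| ≤ δ, dominated convergence gives
$$\frac{e^{-t\operatorname{tr}A}\,|\Omega\cap e^{tA}K_\varepsilon|}{|\varepsilon B|}=\frac{|(e^{tD}C\times e^{-tH}B)\cap K_\varepsilon|}{|\varepsilon B|}\longrightarrow V(t)\qquad(\varepsilon\to0).$$
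Log-concavity therefore fails for small ε. ∎

**What is not settled here.** Theorem 1(b) is proved only for finite measures. For (GZ), admissibility is shown only to be sufficient. I do not know whether the exponent n+1 in Theorem 2 can be lowered to n for non-radial f.

## References

1. S. Armeniakos, A. V. Kolesnikov, J. Ulivelli, *A centroaffine perspective on improved Brascamp–Lieb and dimensional Brunn–Minkowski inequalities*, arXiv:2611.08283.
2. C. Borell, *Convex set functions in d-space*, Period. Math. Hungar. 6 (1975).
3. H. J. Brascamp, E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems*, J. Funct. Anal. 22 (1976).
4. D. Cordero-Erausquin, M. Fradelizi, B. Maurey, *The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems*, J. Funct. Anal. 214 (2004).
5. D. Cordero-Erausquin, L. Rotem, *Improved log-concavity for rotationally invariant measures of symmetric convex sets*, Ann. Probab. 51 (2023), 987–1003.
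6. D. Cordero-Erausquin, L. Rotem, *Several results regarding the (B)-conjecture*, in Geometric Aspects of Functional Analysis, Springer, 2020.
7. A. Eskenazis, G. Moschidis, *The dimensional Brunn–Minkowski inequality in Gauss space*, J. Funct. Anal. 280 (2021).
8. A. Eskenazis, P. Nayar, T. Tkocz, *Gaussian mixtures: entropy and geometric inequalities*, Ann. Probab. 46 (2018).
9. M. Kanter, *Stable densities under change of scale and total variation inequalities*, Ann. Probab. 3 (1975).
10. G. Livshyts, A. Marsiglietti, P. Nayar, A. Zvavitch, *On the Brunn–Minkowski inequality for general measures with applications to new isoperimetric-type inequalities*, Trans. Amer. Math. Soc. 369 (2017).
11. P. Nayar, T. Tkocz, *On a convexity property of sections of the cross-polytope*, Proc. Amer. Math. Soc. 148 (2020).
12. OpenAI, *The logarithmic Brunn–Minkowski conjecture*, preprint, 23 September 2026, github.com/openai/math.
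13. A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) 34 (1973).
14. G. Samorodnitsky, M. S. Taqqu, *Stable Non-Gaussian Random Processes*, Chapman & Hall, 1994.
15. C. Saroglou, *More on logarithmic sums of convex bodies*, Mathematika 62 (2016).
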